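\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amssymb,mathtools}
\usepackage[margin=28mm]{geometry}
\usepackage{enumitem,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Ball}{\mathbb B}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\EH}{\mathrm{EH}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Orb}{\mathcal O}
\newcommand{\Tori}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\MM}{Mart\'in-Merch\'an}
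\setlist{itemsep=2pt,topsep=4pt}

\title[A short construction of a nonformal Spin(7) manifold]
 {A short construction of a compact nonformal manifold with holonomy $\Spin(7)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof that a compact simply connected manifold with
holonomy $\Spin(7)$ can carry a nontrivial triple Massey product of
degrees $(3,2,2)$. The example resolves the quotient of a flat
eight-torus by a group of order $32$ generated by three involutions.
Only the Eguchi--Hanson space and its square are needed as local models.
The Massey product is a linking number in the torus, which we evaluate
by Stokes' theorem. No $G_2$ manifold enters the argument.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
Deligne, Griffiths, Morgan and Sullivan proved that every compact K\"ahler
manifold is formal~\cite{DGMS}, and the same was conjectured for all
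compact simply connected manifolds with special
holonomy~\cite[Conjecture~2]{AK}. \MM\ found a counterexample with
holonomy $G_2$~\cite{MM}. Starting from it, Bazaikin proved the
following theorem~\cite[Theorem~1.1]{Bazaikin}. We give a new proof,
using a different manifold.

\begin{theorem}\label{thm:main}
Some compact simply connected smooth eight-manifold $M$ carries a
torsion-free $\Spin(7)$ structure with holonomy exactly $\Spin(7)$,
together with classes $A\in H^3(M;\Q)$ and $B,C,W\in H^2(M;\Q)$ for which
the Massey product $\langle A,B,C\rangle$ is defined and
\begin{equation}\label{eq:main}
 \left|\langle nW,[M]\rangle\right|=8
 \qquad\text{for all }n\in\langle A,B,C\rangle .
\end{equation}
Consequently $M$ is formal neither over $\Q$ nor over $\R$.
\end{theorem}

We take $T^8=E^4$, where $E$ is the square elliptic curve, and divide by
the group $\Gamma$ generated by two holomorphic involutions
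$\alpha,\beta$ and an antiholomorphic involution $\rho$. The group is
arranged so that any two of its fixed four-tori are either disjoint or
orthogonal and transverse. The quotient therefore has only singularities
of the kinds resolved in Joyce's first examples~\cite{Joyce96}.

The fixed set of $\rho$ is a four-torus $F$, which projects to a circle
$\ell$ in the first factor $E$. The circles $\ell$ and $-\ell$ separate
the points $0$ and $\frac12$, over which lie two parallel tori $N_0,N_1$
fixed by $\alpha$. This separation produces a nonzero linking number,
and the exceptional classes over $F$, $N_0$ and $N_1$ turn it
into~\eqref{eq:main}.

\begin{corollary}\label{cor:betti}
In Theorem~\ref{thm:main} one can take $(b_2,b_3,b_4)=(10,2,126)$.
\end{corollary}

The manifold in~\cite{Bazaikin} has $(b_2,b_3,b_4)=(22,10,118)$. Its
orbifold has strata of type $\C^3/(\Z/2)^2$, which call for marked toric
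resolutions and for the existence and uniqueness theory of Ricci-flat
quasi-ALE metrics. Its Massey product and simple connectivity are deduced
from the results of~\cite{MM} by factoring the resolution map through a
quotient of \MM's manifold times a circle. As reported
in~\cite[Section~1]{Bazaikin}, a September 2026 note posted by
Milivojevi\'c~\cite{Milivojevic} obtains a nonformal example from the
same orbifold and the same seven-dimensional product. None of these
steps occurs below. We quote four general results, all of which are also
used in~\cite{Bazaikin}: Joyce's gluing theorem, his list of possible
holonomy groups, Armstrong's theorem on orbit spaces, and the formality
of K\"ahler manifolds.

Several ideas come from the earlier work. \MM\ discovered that linking of
singular strata gives Massey products of exceptional classes
(\cite{MM} and \cite[Proposition~20]{MM2}), and we use her choice of Thom
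form. From~\cite{Bazaikin} we take the antiholomorphic involution whose
fixed set avoids the complex strata, the one-form factor in the first
Massey entry, the detecting class, and the deduction of full holonomy
from nonformality. The linear parts of $\Gamma$ agree with those used
there, up to conjugacy in $\mathrm O(8)$, and $\alpha,\beta$ are the first
two generators in the examples of~\cite{Joyce96}. What is new is the
choice of lattice and translations, which removes the
$\C^3/(\Z/2)^2$ strata while keeping the linking, and the direct
computation in dimension eight.

Section~\ref{sec:massey} reduces~\eqref{eq:main} to one integral.
Sections~\ref{sec:orbifold} and~\ref{sec:resolution} construct the
orbifold and its resolution. Section~\ref{sec:forms} transfers forms from
the torus to the resolution, and Section~\ref{sec:topology} finishes the
proof of Theorem~\ref{thm:main}. Appendix~\ref{sec:betti}, which is not
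needed for the theorem, proves Corollary~\ref{cor:betti}.
We omit wedge signs in products of forms.

\section{Massey products with a detecting class}\label{sec:massey}
Let $a,b,c$ be closed forms of degrees $3,2,2$ with classes $A,B,C$.
If $ab=dv'$ and $bc=dv$, their Massey product is the coset
\[
 \langle A,B,C\rangle=[av+v'c]+AH^3+H^4C\subset H^6 .
\]
Over $\Q$ one uses rational polynomial forms in the same way. On a
formal space, every defined triple product contains zero.

\begin{lemma}\label{lem:detector}
Let $a,b,c,w$ be closed forms of degrees $3,2,2,2$ on a closed oriented
eight-manifold $M$, with rational classes $A,B,C,W$. Suppose that
\[
 ab=0,\qquad cw=0,\qquad aw\text{ is exact},\qquad bc=dv .
\]
Then $\langle A,B,C\rangle$ is defined over $\Q$ and over $\R$, and
$\langle nW,[M]\rangle=\int_M avw$ for each of its elements $n$.
If this integral is nonzero, $M$ is nonformal over both fields.
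\end{lemma}
\begin{proof}
The real product is $[av]+AH^3+H^4C$. As $AW=CW=0$, each of its elements
satisfies $nW=[avw]$. Rational cohomology injects into real cohomology,
so $AB=BC=0$ over $\Q$. Hence the rational product is defined, and
extension of scalars embeds it in the real one. If the integral is
nonzero, neither product contains zero.
\end{proof}

\section{The flat orbifold and its fixed tori}\label{sec:orbifold}
\subsection{The torus and the group}
Let $E=\C/(\Z+i\Z)$ and define $t\colon E\to\R/\Z$ by $t(x+iy)=x+y$.
Consider three involutions of $E$:
\[
 \iota(z)=-z,\qquad \iota'(z)=\tfrac{1+i}2-z,\qquad
 r(z)=\tfrac{1+i}4-i\bar z .
\]
In real coordinates $r(x,y)=(\frac14-y,\frac14-x)$. The maps $\iota$ and
$\iota'$ commute, and their product is the translation by $\frac{1+i}2$.
Moreover
\begin{equation}\label{eq:t}
 r\iota r=\iota',\qquad t\circ\iota=t\circ\iota'=-t,\qquad
 t\circ r=\tfrac12-t,
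\end{equation}
and $\Fix(r)$ is the circle $\ell=t^{-1}(\frac14)$.

On $T^8=E^4$, with coordinates $z_j=x_j+iy_j$, put
\[
 \alpha=(\iota,\iota,1,1),\qquad \beta=(1,1,\iota,\iota),\qquad
 \rho(z_1,z_2,z_3,z_4)=(rz_1,rz_3,rz_2,rz_4),
\]
and set $\Gamma=\langle\alpha,\beta,\rho\rangle$ and $\Orb=T^8/\Gamma$.
By~\eqref{eq:t},
\[
 \alpha':=\rho\alpha\rho=(\iota',1,\iota',1),\qquad
 \beta':=\rho\beta\rho=(1,\iota',1,\iota').
\]
The groups $P=\langle\alpha,\beta\rangle$ and
$P'=\langle\alpha',\beta'\rangle$ generate $H\cong(\Z/2)^4$, with elements
\begin{equation}\label{eq:h}
 h=\alpha^j\beta^k{\alpha'}^l{\beta'}^m
  =(\iota^j{\iota'}^l,\ \iota^j{\iota'}^m,\
    \iota^k{\iota'}^l,\ \iota^k{\iota'}^m),
 \qquad j,k,l,m\in\{0,1\}.
\end{equation}
Thus $\Gamma=H\sqcup H\rho$ has order $32$. It contains $\alpha\beta=-\id$.

Let $\omega=\sum dx_jdy_j$ and $\Omega=i\,dz_1dz_2dz_3dz_4$. Both forms
are $H$-invariant, while $\rho^*\omega=-\omega$ and
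$\rho^*\Omega=\bar\Omega$. Hence $\Gamma$ preserves the Cayley form
\[
 \Phi=\tfrac12\omega^2+\operatorname{Re}\Omega .
\]
The eigenspaces of $d\alpha$ and $d\beta$ are complex two-planes. On
the two eigenspaces of $d\rho$ the forms $\omega$ and
$\operatorname{Im}\Omega$ vanish, so these are special Lagrangian.
All of them are therefore Cayley planes, and we orient them by $\Phi$.

\subsection{The fixed sets}
Each of $\alpha,\beta,\alpha',\beta'$ fixes sixteen parallel four-tori.
The fixed set of $\rho$ is the single four-torus
\begin{equation}\label{eq:F}
 F=\{(z_1,z_2,rz_2,z_4):z_1,z_4\in\ell,\ z_2\in E\}
 \cong\ell\times E\times\ell .
\end{equation}

\begin{lemma}[Point stabilizers]\label{lem:fixed}
The elements of $\Gamma$ with fixed points are those of $P\cup P'$ and
the four involutions $g\rho g$, $g\in P$. The four tori $gF$ are
disjoint from one another and from the fixed set of every nontrivial
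element of $H$. Each nontrivial point stabilizer is conjugate to
$\langle\alpha\rangle$, $\langle\beta\rangle$, $\langle\rho\rangle$ or $P$.
\end{lemma}
\begin{proof}
Write $h\in H$ as in~\eqref{eq:h}. If $h\notin P\cup P'$, then one of
$j,k$ and one of $l,m$ equals $1$. So $h$ acts on some coordinate by the
translation $\iota\iota'$ and has no fixed point.

By~\eqref{eq:t}, the element $h\rho$ shifts $t(z_1)$ by $\frac12$ if
$j\ne l$, and shifts $t(z_4)$ by $\frac12$ if $k\ne m$. If it has a fixed
point, then $j=l$ and $k=m$, which means $h\rho=g\rho g$ for
$g=\alpha^j\beta^k$. On its fixed set $gF$ we have
\[
 t(z_1)=(-1)^j/4,\qquad t(z_4)=(-1)^k/4 .
\]
A nontrivial element of $P\cup P'$ acts on $z_1$ or on $z_4$ by $\iota$ or
$\iota'$. At its fixed points that coordinate has $t\in\{0,\frac12\}$.
This proves the disjointness, and shows that the points of $gF$ have
stabilizer $\langle g\rho g\rangle$.

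Any other stabilizer is a subgroup contained in $P\cup P'$, hence in $P$
or in its conjugate $P'$. It cannot be conjugate to
$\langle\alpha\beta\rangle$, because $\Fix(\alpha\beta)=\Fix(P)$.
\end{proof}

Let $\Tori$ be the set of the $64+4$ fixed four-tori. By the lemma, two
distinct members meet only if they are fixed by $\alpha$ and $\beta$
respectively, or by $\alpha'$ and $\beta'$. They then meet orthogonally
in one point. In particular, the tori in a single $\Gamma$-orbit are
disjoint, since the conjugacy classes of $\alpha$ and $\beta$ are
$\{\alpha,\alpha'\}$ and $\{\beta,\beta'\}$.

\subsection{Stabilizers of the four-tori}
Denote the normal space of $D\in\Tori$ by $\nu_D$.

\begin{lemma}\label{lem:setwise}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every component of $\Fix(\alpha)$ or $\Fix(\beta)$ has setwise
stabilizer $P$.
\item The setwise stabilizer of $F$ is
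$S=\langle\rho,\alpha\alpha',\beta\beta'\rangle\cong(\Z/2)^3$. We have
$\Gamma=PS=SP$ and $P\cap S=1$.
\item The group $S$ preserves the orientation of $F$, the one-form
$\theta=dx_4|_F$, and an orthogonal complex structure on $\nu_F$ that
induces the orientation given by $\Phi$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) An element preserving such a component commutes with $\alpha$ or
$\beta$, so it lies in $H$. Each two-torsion point of $E$ is fixed by
$\iota$ and moved by $\iota'$. Hence~\eqref{eq:h} preserves the component
exactly when $l=m=0$.

(ii) By Lemma~\ref{lem:fixed}, $P$ acts simply transitively on the
$\Gamma$-orbit of $F$. So the stabilizer has order eight and is a
complement to $P$. It contains $S$, which commutes with $\rho$.

(iii) The element $\rho$ is the identity on $F$ and acts by $-1$ on
$\nu_F$. The other two generators both have linear part
$(z_1,z_2,z_3,z_4)\mapsto(z_1,-z_2,-z_3,z_4)$. This map fixes $dx_4$.
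It splits each of $TF$ and $\nu_F$ into two orthogonal real planes, on
which it acts by $+1$ and $-1$. It therefore preserves the orientation of
$F$, and it commutes with rotation of both normal planes through a right
angle. The directions of rotation can be chosen to give either
orientation of $\nu_F$.
\end{proof}

\section{The resolution and its \texorpdfstring{$\Spin(7)$}{Spin(7)} structure}
\label{sec:resolution}
\subsection{The manifold \texorpdfstring{$M$}{M}}
Give the normal spaces of the components of $\Fix(\alpha)$ and
$\Fix(\beta)$ their standard complex structures, which $H$ preserves,
and transport these by $\rho$ to $\Fix(\alpha')$ and $\Fix(\beta')$.
Give $\nu_F$ a complex structure as in Lemma~\ref{lem:setwise}(iii), and
transport it to the tori $gF$. Then every map
$d\gamma\colon\nu_D\to\nu_{\gamma D}$, $\gamma\in\Gamma$, is unitary.

Let $\Ball\subset\C^2$ be the open ball of radius $\eps<\frac18$. A
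unitary basis of $\nu_D$ identifies the tube of radius $\eps$ about $D$
with $D\times\Ball$. We take $\eps$ so small that disjoint tori have
disjoint closed tubes. The tubes about two intersecting tori overlap in
$\Ball\times\Ball$.

Let $\EH\to\C^2/\{\pm1\}$ be the minimal resolution. The Eguchi--Hanson
space $\EH$ is the total space of the line bundle of degree $-2$ over
$\CP^1$, and the action of $\mathrm U(2)$ lifts to it. Write $\EH_\eps$
for the part over $\Ball/\{\pm1\}$. We define the compact smooth manifold
$M$ by replacing the fiber $\Ball/\{\pm1\}$ of every tube in $\Orb$ by
$\EH_\eps$. An overlap of two tubes becomes $\EH_\eps\times\EH_\eps$.
The tube about $L=F/S$ meets no other tube and becomes
$(F\times\EH_\eps)/S$. Here $\rho$ acts trivially, and
$S/\langle\rho\rangle$ acts freely on $F$ by Lemma~\ref{lem:fixed}.

\subsection{Joyce's theorem}
We need Joyce's gluing theorem only in the following case.

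\begin{theorem}[Joyce {\cite[Theorem~13.6.2]{JoyceBook}}]\label{thm:joyce}
Let $\Gamma$ be a finite group of isometries of $T^8$ preserving a
constant Cayley form $\Phi$. Assume that
\begin{enumerate}[label=\textup{(\alph*)}]
\item each nontrivial point stabilizer acts on the tangent space as
$\{\pm1\}\times\{1\}$ or $\{\pm1\}\times\{\pm1\}$, for some orthogonal
splitting into two Cayley planes;
\item the normal spaces $\nu_D$ of the fixed four-tori carry constant
orthogonal complex structures, inducing the orientations given by $\Phi$,
for which all maps $d\gamma\colon\nu_D\to\nu_{\gamma D}$ are complex linear.
\end{enumerate}
Then the manifold obtained from $T^8/\Gamma$ by replacing each normal
cone $\nu_D/\{\pm1\}$ by its minimal resolution admits a torsion-free
$\Spin(7)$ structure.
\end{theorem}

Joyce states his theorem for any resolution given by
R-data~\cite[Definitions~13.2.2 and~13.2.5]{JoyceBook}. Under (a) and (b)
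the R-data are explicit. Fix one Eguchi--Hanson metric, and assign
$\R^4\times\EH$ to each four-torus and $\EH\times\EH$ to each intersection
point. The second model is asymptotic to the first along both singular
directions. The Cayley forms of these products are obtained from $\Phi$
by substituting the hyperk\"ahler forms of $\EH$ for the flat ones on
each resolved factor. An element of $\mathrm U(2)$ acts in the same way
on the flat and on the resolved forms: it fixes the K\"ahler form and
multiplies the holomorphic two-form by its determinant. So by (b) the
action of $\Gamma$ lifts to the models and preserves their Cayley forms.

For our group, (a) follows from Lemma~\ref{lem:fixed} and (b) was arranged
above. Thus $M$ admits a torsion-free $\Spin(7)$ structure.

\section{Forms on the resolution}\label{sec:forms}
\subsection{Pulling back invariant forms}
Choose a smooth function $\chi\colon[0,\infty)\to[0,1]$ that vanishes near
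$0$ and equals $1$ on $[\eps/2,\infty)$. Let
$\kappa\colon\EH\to\C^2/\{\pm1\}$ be the blow-down followed by
$z\mapsto\chi(|z|)z$. This map is $\mathrm U(2)$-equivariant. It is
constant near the exceptional sphere, so near every point it lifts to a
smooth map into $\C^2$.

Define $q\colon M\to\Orb$ to be $\kappa\times\kappa$ on the overlap of
two tubes, $\id\times\kappa$ on the rest of each tube, and the identity
elsewhere. Then $q$ lifts locally to smooth maps into $T^8$. For two such
lifts $q_1,q_2$, the finitely many closed sets $\{q_1=\gamma q_2\}$ cover
the common domain, so their interiors have dense union. A
$\Gamma$-invariant form therefore has the same pullback under $q_1$ and
$q_2$. This gives a homomorphism of differential graded algebras
\[
 q^*\colon\Omega^*(T^8)^\Gamma\longrightarrow\Omega^*(M).
\]

\subsection{The exceptional classes and their squares}
On $\C^2\setminus0$ consider the $\mathrm U(2)$-invariant forms
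\[
 \psi=\frac{\operatorname{Im}(\bar z_1dz_1+\bar z_2dz_2)}{\pi|z|^2},
 \qquad \eta=d\bigl(f(|z|)\psi\bigr),
\]
where $f$ is smooth, $f=-1$ on $[0,\eps/2]$ and $f=0$ on
$[3\eps/4,\infty)$. The form $\psi$ descends to a global angular form of
the line bundle $\EH\to\CP^1$, and $d\psi$ is pulled back from $\CP^1$.
Hence $\eta$ extends to a Thom form of this
bundle~\cite[Section~6]{BottTu}, and $\eta^2=0$ for $|z|\le\eps/2$.
Write $\mu$ for $\eta^2$ regarded as a smooth four-form on $\C^2$ with
compact support in $\Ball$. Since $\kappa$ is the identity for
$|z|\ge\eps/2$ and does not increase $|z|$, and since the exceptional
sphere has self-intersection $-2$, we have
\begin{equation}\label{eq:mu}
 \kappa^*\mu=\eta^2,\qquad \int_{\C^2}\mu=2\int_{\EH}\eta^2=-4 .
\end{equation}

For $D\in\Tori$, let $\mu_D\in\Omega^4(T^8)$ be the pullback of $\mu$ to
$D\times\Ball$, extended by zero. Let $\xi_D\in\Omega^2(M)$ be the
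pullback of $\eta$ from the factor $\EH_\eps$ of the corresponding
resolved tube, also extended by zero. By $\mathrm U(2)$-invariance these
closed forms are well defined, and $\gamma^*\mu_{\gamma D}=\mu_D$. The
class $[\xi_D]$ is Poincar\'e dual to the exceptional set over $D$, so it
is rational. By~\eqref{eq:mu},
\begin{equation}\label{eq:square}
 \xi_D^2=q^*\sum_{D'\in\Gamma\cdot D}\mu_{D'} .
\end{equation}

\section{Fundamental group, Massey product and holonomy}\label{sec:topology}
\subsection{The fundamental group}
\begin{proposition}\label{prop:pi1}
We have $\pi_1(M)=1$.
\end{proposition}
\begin{proof}
Write $\Orb=\C^4/\widetilde\Gamma$, where $\widetilde\Gamma$ is the
discrete group of all lifts of elements of $\Gamma$. By Armstrong's
theorem~\cite{Armstrong}, $\pi_1(\Orb)$ is the quotient of
$\widetilde\Gamma$ by the subgroup generated by the elements having a
fixed point. Each of $\alpha,\beta,\rho$ has a lift with a fixed point.
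Translation by a lattice vector $\lambda$ is the composite of
$z\mapsto-z$ and $z\mapsto\lambda-z$, two lifts of $\alpha\beta$ with
fixed points. Thus $\pi_1(\Orb)=1$.

Now pass from $\Orb$ to $M$ one tube at a time. Each step exchanges a
bundle with fiber $\Ball/\{\pm1\}$ for a bundle with fiber $\EH_\eps$,
with the same base and the same connected boundary. Both fibers are
simply connected, so projection identifies both fundamental groups with
that of the base, compatibly with the inclusion of the boundary. By van
Kampen's theorem no step changes the fundamental group.
\end{proof}

\subsection{The Massey product}
Consider the two components
\[
 N_0=\{(0,0)\}\times E^2,\qquad N_1=\{(\tfrac12,0)\}\times E^2
\]
of $\Fix(\alpha)$. By Lemma~\ref{lem:setwise}(iii), $\theta$ descends to
$L$. We pull it back to the tubes about $F$ and $L$, and define closed
forms on $M$ by
\[
 a=\theta\xi_F,\qquad b=\xi_{N_0}+\xi_{N_1},\qquad
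 c=\xi_{N_0}-\xi_{N_1},\qquad w=\xi_F .
\]
Their classes $A,B,C,W$ are rational. For $A$ this holds because $\theta$
has rational periods and the Thom isomorphism is defined over $\Q$.

\begin{proposition}\label{prop:massey}
These forms satisfy the hypotheses of Lemma~\ref{lem:detector} with a
primitive $v$ for which $\int_Mavw=\pm8$.
\end{proposition}
\begin{proof}
The tube about $L$ meets no other tube, so $ab=cw=0$.

\emph{Exactness of $aw$.} The form $\theta\mu_F$ is $S$-invariant. Hence
$\Theta=\sum_{g\in P}g^*(\theta\mu_F)$ is a closed $\Gamma$-invariant
five-form on $T^8$, and $aw=\theta\xi_F^2=q^*\Theta$. As $-\id\in\Gamma$
acts on $H^5(T^8;\R)$ by $-1$, the form $\Theta$ is exact. Averaging a
primitive over $\Gamma$ and applying $q^*$ gives a primitive of $aw$.

\emph{A primitive of $bc$.} The forms $\mu_{N_0},\mu_{N_1}$ are pulled back
from the torus $E^2$ with coordinates $(z_1,z_2)$. There they are
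invariant under $-\id$, and each has integral $-4$. So there is a
three-form $u$ on $E^2$ with
\[
 du=\mu_{N_0}-\mu_{N_1},\qquad (-\id)^*u=u .
\]
Regarded as a form on $T^8$, it is $P$-invariant, and so
$U=\sum_{s\in S}s^*u$ is $\Gamma$-invariant. By Lemma~\ref{lem:setwise},
$S$ acts simply transitively on the $\Gamma$-orbit of each $N_j$. Therefore
\begin{equation}\label{eq:dU}
 dU=\sum_{D\in\Gamma\cdot N_0}\mu_D-\sum_{D\in\Gamma\cdot N_1}\mu_D .
\end{equation}
By~\eqref{eq:square}, the form $v=q^*U$ satisfies
$dv=\xi_{N_0}^2-\xi_{N_1}^2=bc$.

\emph{The linking number.} The region
$\Sigma=\{-\frac14\le t(z_1)\le\frac14\}\subset E^2$ contains the support of
$\mu_{N_0}$ and misses that of $\mu_{N_1}$. The map $-\id$ preserves
$\Sigma$, its orientation and $u$, and it exchanges the two boundary
components $\ell\times E$ and $(-\ell)\times E$. Stokes' theorem gives
\[
 2\int_{\ell\times E}u=\int_\Sigma du=-4 .
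\]
In the product~\eqref{eq:F}, the form $u$ comes from $\ell\times E$, and
$\theta$ comes from the last circle, over which its integral is $\pm1$.
Thus $\int_F\theta u=\pm2$. Since $S$ preserves $F$, its orientation and
$\theta$, all eight summands of $U$ contribute equally, and
\[
 \int_F\theta U=\pm16 .
\]

\emph{The integral over $M$.} The form $avw=\theta\,(q^*U)\,\xi_F^2$ is
supported in the part $|z|\ge\eps/2$ of the tube about $L$. There $q$ is
the identity, and $F\times\Ball$ covers the tube $|S|=8$ times.
By~\eqref{eq:dU}, the form $\theta U$ is closed on $F\times\Ball$, so its
integral over $F\times\{z\}$ does not depend on $z\in\Ball$. By Fubini's
theorem,
\[
 \int_Mavw=\frac18\int_{F\times\Ball}\theta U\mu_F
 =\frac18\int_F\theta U\cdot\int_{\Ball}\mu
 =\frac18\cdot(\pm16)\cdot(-4)=\mp8 .\qedhere
\]
\end{proof}

Lemma~\ref{lem:detector} now yields~\eqref{eq:main} and the nonformality
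of $M$ over $\Q$ and $\R$.

\subsection{The holonomy group}
\begin{proposition}\label{prop:holonomy}
Every torsion-free $\Spin(7)$ structure on $M$ has holonomy $\Spin(7)$.
\end{proposition}
\begin{proof}
We argue as in~\cite[Section~6.3]{Bazaikin}. On a compact simply connected
eight-manifold, a torsion-free $\Spin(7)$ structure has holonomy
$\Spin(7)$, $\mathrm{SU}(4)$, $\mathrm{Sp}(2)$ or
$\mathrm{SU}(2)\times\mathrm{SU}(2)$ \cite[Theorem~10.6.1]{JoyceBook}.
This applies to $M$ by Proposition~\ref{prop:pi1}. The last three groups
lie in $\mathrm U(4)$, so they would make $M$ a compact K\"ahler manifold.
Such a manifold is formal over $\R$~\cite{DGMS}, and $M$ is not.
\end{proof}

Section~\ref{sec:resolution} provides such a structure, so
Theorem~\ref{thm:main} is proved.

\appendix
\section{Betti numbers}\label{sec:betti}
The linear parts of $H$ are the even sign changes of $z_1,\dots,z_4$. So
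the constant $H$-invariant forms are spanned by the products of the forms
$\omega_j=dx_jdy_j$ and by the sixteen products of one of $dx_j,dy_j$ from
each factor. The map $\rho^*$ sends
$(\omega_1,\omega_2,\omega_3,\omega_4)$ to
$-(\omega_1,\omega_3,\omega_2,\omega_4)$. It has trace zero on the span
of the sixteen products, because $r^*$ has trace zero on $H^1(E;\R)$.
Hence $\Orb$ has $(b_2,b_3,b_4)=(1,0,4+8)$.

Again resolve one tube at a time. The blow-down $X'\to X$ of one step has
degree one, so it is injective on rational cohomology by Poincar\'e
duality for orbifolds. Its exceptional set is a $\CP^1$-bundle over the
base $Z$ of the tube, and $\eta$ has nonzero integral on the fibers.
The Mayer--Vietoris sequence and the Leray--Hirsch theorem give
$b_k(X')=b_k(X)+b_{k-2}(Z)$.

By Lemma~\ref{lem:setwise}(i), the $32$ tori fixed by $\alpha$ or $\alpha'$
form four orbits, as do those fixed by $\beta$ or $\beta'$. We resolve
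them in this order. The first four bases are $T^4/\{\pm1\}$, with
$(b_0,b_1,b_2)=(1,0,6)$. The next four have by then become Kummer
surfaces, with $(1,0,22)$. The last base is $L$, which has $(1,2,2)$
because $S$ acts on $TF$ through $\operatorname{diag}(1,-1,-1,1)$.
Therefore $M$ has
\[
 (b_2,b_3,b_4)=(1,0,12)+4(1,0,6)+4(1,0,22)+(1,2,2)=(10,2,126),
\]
as stated in Corollary~\ref{cor:betti}.

\begin{thebibliography}{99}
\bibitem{AK} M. Amann and V. Kapovitch,
\emph{On fibrations with formal elliptic fibers},
Advances in Mathematics \textbf{231} (2012), 2048--2068.

\bibitem{Armstrong} M. A. Armstrong,
\emph{The fundamental group of the orbit space of a discontinuous group},
Proceedings of the Cambridge Philosophical Society \textbf{64} (1968), 299--301.

\bibitem{Bazaikin} Ya. Bazaikin,
\emph{A compact nonformal manifold with holonomy $\Spin(7)$},
preprint, November 2026, arXiv:2611.29751.

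\bibitem{BottTu} R. Bott and L. W. Tu,
\emph{Differential Forms in Algebraic Topology},
Graduate Texts in Mathematics, Vol.~82, Springer, 1982.

\bibitem{DGMS} P. Deligne, P. Griffiths, J. Morgan and D. Sullivan,
\emph{Real homotopy theory of K\"ahler manifolds},
Inventiones Mathematicae \textbf{29} (1975), 245--274.

\bibitem{Joyce96} D. D. Joyce,
\emph{Compact $8$-manifolds with holonomy $\Spin(7)$},
Inventiones Mathematicae \textbf{123} (1996), 507--552.

\bibitem{JoyceBook} D. D. Joyce,
\emph{Compact Manifolds with Special Holonomy},
Oxford Mathematical Monographs, Oxford University Press, 2000.

\bibitem{MM} L. \MM,
\emph{Compact holonomy $G_2$ manifolds need not be formal},
Geometry \& Topology \textbf{30} (2026), 1109--1127.

\bibitem{MM2} L. \MM,
\emph{Closed $G_2$ structures on compact manifolds satisfying the known
topological obstructions to holonomy $G_2$ metrics},
preprint, 2025, arXiv:2508.12658.

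\bibitem{Milivojevic}
\emph{A nonformal compact manifold with full holonomy $\Spin(7)$
obtained from the Mart\'in--Merch\'an $G_2$ construction},
note posted by A.~Milivojevi\'c, September 2026,
\url{https://github.com/aleksmilivojevic/nonformal-holonomy-spin7}.
Cited as described in~\cite{Bazaikin}.
\end{thebibliography}
\end{document}
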